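# Lattice points of the g-fan and the Chindris–Kinser–Weyman conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra. We prove that if the torsion class generated by a module $X$ is not functorially finite, then a nonzero quotient of $X$ is semistable for a lattice point outside the $g$-fan. We deduce the conjecture of Chindris, Kinser and Weyman that an algebra is multiplicity-free if and only if it has finitely many bricks in each dimension. We also deduce that, for each algebra over an infinite field, Demonet's lattice point conjecture, Enomoto's semibrick conjecture, the generic brick conjecture, and the second brick-Brauer–Thrall conjecture and its stable version are equivalent. We prove all of them for such algebras with two simple modules.

## 1. Introduction

Let $A$ be a finite-dimensional algebra over a field $k$, with $n$ simple modules. Modules are finite-dimensional unless stated otherwise, and are counted up to isomorphism. A *brick* is a module whose endomorphism ring is a division ring. A *semibrick* is a set of pairwise Hom-orthogonal bricks. A *generic brick* is an infinite-dimensional brick that is finite-dimensional over its endomorphism ring. We write $\mathsf T(X)$ for the smallest torsion class containing $X$.

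A *weight* is an element of $K_0(\operatorname{proj}A)\otimes\mathbb Q$. It is *rigid* if it lies in the $g$-fan. The algebra is *$E$-finite* if every weight is rigid.

### Previous results

Chindris, Kinser and Weyman call an algebra over an algebraically closed field *multiplicity-free* if, on every irreducible component of every module variety, each weight space of semi-invariants has dimension at most one. They conjectured that this holds exactly when there are finitely many bricks in each dimension [CKW, Conjecture 5.4]. They proved that the second condition implies the first. They proved the converse for tame algebras and for algebras with a preprojective component. The difficulty in general is that a brick need not be stable for any weight.

This question is tied to five conjectures, each asserting that an algebra with infinitely many bricks has one of the following:

1. a non-rigid weight (Demonet [De, Question 3.49]);
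2. infinitely many modules of one dimension that are stable for one weight (the stable second brick-Brauer–Thrall conjecture [Pf, Conjecture 5.2]);
3. infinitely many bricks of one dimension (Mousavand's second brick-Brauer–Thrall conjecture; see [MP1]);
4. an infinite semibrick (Enomoto [En, Conjecture 5.12]);
5. a generic brick (Mousavand and Paquette; see [Sc, Conjecture 5.1]).

Over an algebraically closed field, Pfeifer proved that (2) implies (1) [Pf], and Asai proved that (1) implies (4) [As2]. Recently Mousavand and Paquette proved that (1) implies (2), and hence (3), so that the multiplicity-free algebras are the $E$-finite ones [MP2]. To our knowledge, none of (3), (4), (5) was known to imply (1) or (2) for general algebras. We prove these implications.

### New results

**Theorem A.** *Let $k$ be any field. If $\mathsf T(X)$ is not functorially finite, then some nonzero quotient of $X$ is semistable for a non-rigid weight.*

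The point is that the weight is rational, so it can be scaled to a lattice point.

**Theorem B.** *If $k$ is infinite, the following are equivalent.*

- **(a)** *$A$ is $E$-finite.*
- **(b)** *$\mathsf T(X)$ is functorially finite for every module $X$.*
- **(c)** *$\operatorname{Hom}(X,Y)\ne0$ whenever $X,Y$ are nonzero modules with the same dimension vector.*
- **(d)** *Every wide subcategory is the category of semistable modules for a rigid weight.*
- **(e)** *Every semibrick is finite.*
- **(f)** *There are finitely many bricks in each dimension.*
- **(g)** *There is no generic brick.*
- **(h)** *For every weight, there are finitely many stable modules in each dimension.*

*Over any field, (a) implies all the other conditions, and it implies that every semibrick has at most $n$ elements.*

For algebraically closed $k$, it follows from [MP2] that (h) implies (a). We include a short proof of this for infinite fields. The main new content is that (a) implies (b)–(g).

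**Corollary.** *The Chindris–Kinser–Weyman conjecture holds. For each algebra over an infinite field, properties (1)–(5) are equivalent.*

*Proof.* Suppose that $k$ is algebraically closed and (f) fails. Then (h) fails, so some irreducible component contains infinitely many $\theta$-stable modules for an integral weight $\theta$. Its moduli space [Ki] has positive dimension. Hence the semi-invariants of weight $m\theta$ on it form a space of dimension at least two for some $m$, and $A$ is not multiplicity-free. The converse is in [CKW]. Finally, (1)–(5) are the negations of (a), (h), (f), (e), (g). ∎

**Theorem C.** *Over any field, an $E$-finite algebra with two simple modules has finitely many bricks. Thus, over an infinite field, all five conjectures hold when $n=2$.*

For $n\ge3$ we do not decide whether every $E$-finite algebra has finitely many bricks. Theorem B reduces all five conjectures to this one question.

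### Method

Hanson ordered weights by inclusion of their torsion classes, and showed that the intervals of torsion classes with a fixed wide heart form a lattice [Ha]. We study descent in this order through rational weights while a given set of modules stays semistable. A Euclidean algorithm handles rational planes (Section 3). An induction then shows that one can descend to the boundary of a wall of any dimension (Section 4). This reduces Theorem A to finitely many rays, where $\tau$-tilting reduction applies (Section 5).

## 2. Preliminaries

We identify weights with linear forms on $K_0(\operatorname{mod}A)\otimes\mathbb Q$ by setting $[P](X)=\dim_k\operatorname{Hom}(P,X)$. In particular $[A](X)=\dim_kX$. All cones and segments are taken over $\mathbb Q$.

For a weight $\theta$, put

$$
\begin{aligned}
\mathcal T_\theta&=\{X:\theta(Q)>0\text{ for all quotients }Q\neq0\},&
\overline{\mathcal T}_\theta&=\{X:\theta(Q)\ge0\text{ for all quotients }Q\},\\
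\mathcal F_\theta&=\{X:\theta(L)<0\text{ for all submodules }L\neq0\},&
\overline{\mathcal F}_\theta&=\{X:\theta(L)\le0\text{ for all submodules }L\}.
\end{aligned}
$$

Both $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ and $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ are torsion pairs [BKT, Proposition 3.1]. Let $t_\theta X$ be the largest submodule of $X$ in $\mathcal T_\theta$. The $\theta$-semistable modules form the wide subcategory $\mathcal W_\theta=\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta$. Its simple objects are the $\theta$-stable modules, and they form a semibrick.

For $a,b\ge0$ we have $\overline{\mathcal F}_p\cap\overline{\mathcal F}_q\subseteq\overline{\mathcal F}_{ap+bq}$. Therefore

$$
\mathcal T_q\subseteq\mathcal T_p\quad\Longrightarrow\quad\mathcal T_{ap+bq}\subseteq\mathcal T_p. \tag{2.1}
$$

For a two-term complex of projectives $U=(f\colon P_1\to P_0)$, put
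$$[U]=[P_0]-[P_1],\qquad M_U=\operatorname{coker}f,\qquad N_U=\ker\nu f,$$
where $\nu$ is the Nakayama functor. Let $D=\operatorname{Hom}_k(-,k)$. For any module $X$, possibly infinite-dimensional,

$$
\ker\operatorname{Hom}(f,X)=\operatorname{Hom}(M_U,X),\qquad D\operatorname{coker}\operatorname{Hom}(f,X)\cong\operatorname{Hom}(X,N_U). \tag{2.2}
$$

It follows that $\operatorname{Hom}(U,V[1])\cong D\operatorname{Hom}(M_V,N_U)$ in the homotopy category. Thus $U$ is presilting if and only if $\operatorname{Hom}(M_U,N_U)=0$. All presilting complexes below are two-term.

For presilting $U$, let $C^\circ(U)$ be the set of positive combinations of the classes of its indecomposable summands. The closures of these cones form the $g$-fan. We abbreviate $\mathcal T_{[U]}$ to $\mathcal T_U$, and similarly for the other categories. We use four standard results.

**(F1)** [Yu, Proposition 3.3], [As1, Proposition 3.11]. For presilting $U$, we have $\theta\in C^\circ(U)$ if and only if $\mathcal T_\theta=\operatorname{Fac}M_U$ and $\mathcal F_\theta=\operatorname{Sub}N_U$. Hence $\mathcal W_U=M_U^\perp\cap{}^\perp N_U$. If $U'$ is a summand of $U$, then $\mathcal T_{U'}\subseteq\mathcal T_U$ and $\mathcal W_{U'}\supseteq\mathcal W_U$.

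**(F2)** [AIR, Sections 2, 3 and 5], [DIJ]. The functorially finite torsion classes are the classes $\mathcal T_V=\overline{\mathcal T}_V$ with $V$ silting. Each presilting $U$ is a summand of a silting $V$ with $\mathcal T_V=\mathcal T_U$. The classes of the $n$ distinct indecomposable summands of $V$ form a basis of $K_0(\operatorname{proj}A)$. In particular, every integral rigid weight is the class of a presilting complex.

**(F3)** [Ja], [DIRRT, Theorem 4.12]. If $U$ is presilting with $r$ distinct indecomposable summands, then $\mathcal W_U\simeq\operatorname{mod}C$ for a finite-dimensional algebra $C$ with $n-r$ simple modules. The map $\mathcal T\mapsto\mathcal T\cap\mathcal W_U$ is an order isomorphism from the interval $[\mathcal T_U,\overline{\mathcal T}_U]$ to the torsion classes of $\mathcal W_U$. It preserves and reflects functorial finiteness.

**(F4)** [DIJ, Theorem 3.1]. If $\mathcal T\subsetneq\mathcal V$ are torsion classes and $\mathcal V$ is functorially finite, then there is a functorially finite torsion class $\mathcal V'$ with $\mathcal T\subseteq\mathcal V'\subsetneq\mathcal V$.

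The next two lemmas are known. The first is part of [As2, Theorem 3.1], and the second is the duality between $g$-vectors and $c$-vectors. We give proofs in the form we need.

**Lemma 2.1.** *A weight $\theta$ is rigid if and only if $\mathcal T_\theta$ is functorially finite.*

*Proof.* Necessity follows from (F1) and (F2). Conversely, suppose $\mathcal T_\theta=\mathcal T_V$ with $V$ silting. For small $\varepsilon>0$, the weight $\eta=\theta-\varepsilon[A]$ satisfies $M_V\in\mathcal T_\eta\subseteq\overline{\mathcal T}_\eta\subseteq\mathcal T_\theta$. So $\eta\in C^\circ(V)$ by (F1). Hence $\theta$ lies in the closure of $C^\circ(V)$. ∎

**Lemma 2.2.** *Let $V=V_1\oplus\dots\oplus V_n$ be basic silting, and let $B_j$ be the unique simple object of $\mathcal W_{V/V_j}$.*

1. *$B_j\in\mathcal W_{V_i}$ for $i\ne j$, and $[V_j](B_j)\ne0$.*
2. *If $\mathcal T_V\neq0$, then some $B_j$ lies in $\mathcal T_V$.*
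3. *If $U=\bigoplus_{i\in I}V_i$ satisfies $\mathcal T_U=\mathcal T_V$, then the simple objects of $\mathcal W_U$ are the $B_j$ with $j\notin I$.*

*In particular, the stable modules for a rigid weight have linearly independent classes.*

*Proof.* Part (1) follows from (F1) and the fact that the $[V_i]$ form a basis.

(2) Suppose $[V_j](B_j)<0$ for all $j$. Then $C^\circ(V)=\{\theta:\theta(B_j)<0\text{ for all }j\}$ contains $-[A]$, so $\mathcal T_V=0$. Hence, if $\mathcal T_V\ne0$, some $j$ has $[V_j](B_j)>0$. Since $B_j$ is $[V/V_j]$-stable, the weight $[V/V_j]+\varepsilon[V_j]\in C^\circ(V)$ is positive on all its nonzero quotients for small $\varepsilon>0$. Thus $B_j\in\mathcal T_V$.

(3) For $j\notin I$ we have $B_j\in\mathcal W_U$. Its proper quotients lie in $\mathcal T_{V/V_j}\subseteq\mathcal T_V=\mathcal T_U$, so $B_j$ is $[U]$-stable. By (1) the classes $[B_j]$ are linearly independent. By the count in (F3), there are no other simple objects. ∎

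## 3. Rational planes

For presilting $U$ and any module $X$,

$$
\dim\operatorname{Hom}(M_U,X)=\max_{L\subseteq X}\,[U](L),\qquad
\dim\operatorname{Hom}(X,N_U)=\max_{X\twoheadrightarrow Q}\bigl(-[U](Q)\bigr). \tag{3.1}
$$

This is the rigid case of Fei's formula for tropical $F$-polynomials [Fe]. To verify it, note that (2.2) gives
$$[U](L)=\dim\operatorname{Hom}(M_U,L)-\dim\operatorname{Hom}(L,N_U)\le\dim\operatorname{Hom}(M_U,X),$$
with equality for $L=t_{[U]}X$. The second formula is dual.

For each integral rigid weight $x$, choose a presilting complex of class $x$, and write $M_x,N_x$ for its two modules. For two such weights, put
$$e(x,y)=\dim\operatorname{Hom}(M_y,N_x),\qquad m(x,y)=\max\{e(x,y),e(y,x)\}.$$

**Proposition 3.1.** *Let $x,y$ be integral weights such that every weight in $\mathbb Q_{\ge0}x+\mathbb Q_{\ge0}y$ is rigid. Then this cone is covered by at most $2^{m(x,y)}$ cones of the $g$-fan.*

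*Proof.* We use induction on $m=m(x,y)$. If $m=0$, the direct sum of the two chosen complexes is presilting, and its cone contains $x$ and $y$.

Let $m>0$. Since $M_y\in\mathcal T_y$ and $y$ is integral, $y(Q)\ge1$ for every nonzero quotient $Q$ of $M_y$. By (3.1),
$$e(x+y,y)=\max_{M_y\twoheadrightarrow Q}\bigl(-x(Q)-y(Q)\bigr)\le\max\{0,\ e(x,y)-1\}.$$
Likewise $y(L)\le-1$ for every nonzero submodule $L$ of $N_y$, so
$$e(y,x+y)=\max_{L\subseteq N_y}\bigl(x(L)+y(L)\bigr)\le\max\{0,\ e(y,x)-1\}.$$
Thus $m(x+y,y)\le m-1$, and symmetrically $m(x,x+y)\le m-1$. Subdivide the cone along $x+y$ and apply the induction hypothesis to both halves. ∎

**Proof of Theorem C.** Apply Proposition 3.1 to the four coordinate quadrants. Finitely many cones of the fan then cover $\mathbb Q^2$, so there are finitely many basic silting complexes. By [DIJ], this is equivalent to having finitely many bricks. The second assertion follows from Theorem B, whose proof does not use Theorem C. ∎

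## 4. Descent to the boundary of a wall

For a finite set $S$ of modules, let
$$\Theta_S=\{\theta:S\subseteq\mathcal W_\theta\}.$$
This is a polyhedral cone, because the submodules of a module have finitely many classes. The following proposition is the key step.

**Proposition 4.1.** *Let $p$ be a weight, and let $S$ be a set of $p$-stable modules with $|S|\le n-2$. Suppose that $S$ contains a non-simple $A$-module and that every weight in $\Theta_S$ is rigid. Then there is a nonzero $q\in\Theta_S$ such that $\mathcal T_q\subseteq\mathcal T_p$ and some member of $S$ is not $q$-stable.*

*Proof.* Call $q$ *admissible* if $0\ne q\in\Theta_S$ and $\mathcal T_q\subseteq\mathcal T_p$. The weight $p$ is admissible, since a non-simple module is not $0$-stable. Assume, for a contradiction, that

$$\text{every member of $S$ is stable for every admissible weight.}\tag{$*$}$$

We use downward induction on $|S|$.

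*The case $|S|=n-2$.* By Lemma 2.2, the classes of the members of $S$ are linearly independent. So $\Theta_S$ lies in a plane, and is a finite union of cones generated by two integral weights. By Proposition 3.1 and (F1), only finitely many classes $\mathcal T_q$ occur for $q\in\Theta_S$. Choose an admissible $q$ with $\mathcal T_q$ minimal.

By $(*)$, the members of $S$ are $q$-stable. A proper nonzero quotient of a non-simple member lies in $\mathcal T_q$, so $\mathcal T_q\ne0$. Write $q\in C^\circ(U)$ with $U$ basic, and complete $U$ to a basic silting $V$ with $\mathcal T_V=\mathcal T_q$. By Lemma 2.2(3), we can number its summands so that $S=\{B_3,\dots,B_n\}$.

These modules lie in $\mathcal W_q$, so they do not lie in $\mathcal T_V$. By Lemma 2.2(2), we may therefore assume that $B_1\in\mathcal T_V$. Put $q'=[V_2]$. Then
$$\mathcal T_{q'}\subseteq\mathcal T_V=\mathcal T_q,\qquad S\cup\{B_1\}\subseteq\mathcal W_{q'}.$$
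So $q'$ is admissible and $B_1\in\mathcal T_q\setminus\mathcal T_{q'}$. This contradicts minimality.

*The case $|S|<n-2$.* Consider pairs $(q,Y)$ in which $q$ is admissible and $Y\notin S$ is $q$-stable. Such pairs exist. Indeed, write $p\in C^\circ(U)$ and let $q$ be the class of an indecomposable summand of $U$. Then $q$ is admissible by (F1), and it has $n-1$ stable modules by (F3).

Choose a pair $(q,Y)$ with $\dim Y$ minimal. By $(*)$, the set $S\cup\{Y\}$ and the weight $q$ satisfy the hypotheses of the proposition. By induction, there is a nonzero $q'\in\Theta_{S\cup\{Y\}}$ with $\mathcal T_{q'}\subseteq\mathcal T_q$ for which some member of $S\cup\{Y\}$ is not stable.

The weight $q'$ is admissible, so by $(*)$ this member is $Y$. As $Y$ is $q'$-semistable, it has a proper $q'$-stable submodule $Y'$. We have $Y'\notin S$, because $S\cup\{Y\}$ is a semibrick. The pair $(q',Y')$ contradicts the choice of $(q,Y)$. ∎

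## 5. Proof of Theorem A

Say that a module $X$ satisfies **(H)** if every weight for which some nonzero quotient of $X$ is semistable is rigid. We must show that (H) implies that $\mathsf T(X)$ is functorially finite.

Consider the polyhedral cone
$$\Gamma=\{\theta:X\in\overline{\mathcal T}_\theta\}.$$
It has dimension $n$, since it contains the classes of the projectives. If $\theta$ and $-\theta$ both lie in $\Gamma$, then $\theta$ vanishes on all quotients of $X$, and hence on all composition factors. So $\Gamma$ is pointed when $X$ is sincere, that is, when every simple module is a composition factor of $X$.

**Lemma 5.1.** *Let $X$ be sincere and satisfy (H). For every nonzero $p\in\Gamma$, there is a generator $r$ of an extreme ray of $\Gamma$ with $\mathcal T_r\subseteq\mathcal T_p$.*

*Proof.* Let $\Phi$ be the face of $\Gamma$ containing $p$ in its relative interior. By induction on $\dim\Phi$, it suffices to assume $\dim\Phi\ge2$ and to find a nonzero $p'$ in the relative boundary of $\Phi$ with $\mathcal T_{p'}\subseteq\mathcal T_p$.

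Put $Z=X/t_pX\in\mathcal W_p$, and let $S$ be the set of composition factors of $Z$ in $\mathcal W_p$. A quotient $Q$ of $X$ with $p(Q)=0$ is $p$-semistable. So these quotients are exactly the quotients of $Z$ in $\mathcal W_p$, and their classes span the same space as the classes of $S$. They give the defining inequalities of $\Gamma$ that are equalities at $p$. Therefore
$$\operatorname{span}\Phi=\{\theta:\theta(B)=0\text{ for all }B\in S\}.$$
If $S\ne\emptyset$, then $p$ is rigid by (H), so the classes of $S$ are linearly independent. In all cases, $|S|=n-\dim\Phi\le n-2$.

We claim that there is a weight $q\in\operatorname{span}\Phi$ with

$$
\mathcal T_q\subseteq\mathcal T_p,\qquad q\notin\mathbb Q_{\le0}\,p,\qquad q\notin\operatorname{relint}\Phi. \tag{5.1}
$$

Suppose first that every member of $S$ is a simple $A$-module; this includes $S=\emptyset$. At least two simple modules lie outside $S$. Choose one whose projective cover $P$ has class not proportional to $p$, and put $q=-[P]$. Then $q$ vanishes on $S$ and $\mathcal T_q=0$. Also $q(X)<0$ because $X$ is sincere, so $q\notin\Gamma$. Thus (5.1) holds.

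Suppose next that $S$ contains a non-simple module. The module $Z$ is semistable for every weight in $\Theta_S$, so all these weights are rigid by (H). Take $q$ from Proposition 4.1. On a proper nonzero quotient of a member of $S$, the weight $p$ is positive and $q$ is nonnegative. As $q\ne0$, this gives $q\notin\mathbb Q_{\le0}p$.

Some $B\in S$ has a proper nonzero submodule $L$ with $q(L)=0$. Write $B=Z_i/Z_{i-1}$ in a composition series of $Z$ in $\mathcal W_p$, and let $\widetilde L\subseteq Z_i$ be the preimage of $L$. The quotient $Q=Z/\widetilde L$ of $X$ satisfies
$$q(Q)=0,\qquad p(Q)=-p(L)>0.$$
Evaluation at $Q$ is nonnegative and nonzero on $\Phi$, so it is positive on $\operatorname{relint}\Phi$. Hence $q\notin\operatorname{relint}\Phi$, which proves the claim.

By (5.1), the segment from $p$ to $q$ avoids $0$ and meets the relative boundary of $\Phi$ at a weight $p'$. By (2.1), $\mathcal T_{p'}\subseteq\mathcal T_p$. ∎

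**Lemma 5.2.** *Assume Theorem A for algebras with fewer than $n$ simple modules. Let $X$ satisfy (H), and let $r\in\Gamma$ be nonzero and rigid. Then $\mathcal T_r\vee\mathsf T(X)$ is functorially finite.*

*Proof.* Write $r\in C^\circ(U)$, and identify $\mathcal W=\mathcal W_r$ with $\operatorname{mod}C$ as in (F3). Put $Z=X/t_rX\in\mathcal W$. The class $\mathcal T_r\vee\mathsf T(X)$ is the least member of $[\mathcal T_r,\overline{\mathcal T}_r]$ containing $Z$. It therefore corresponds to the torsion class generated by $Z$ in $\mathcal W$. So it suffices to show that $Z$ satisfies (H) as a $C$-module.

Let $\eta$ be a weight for $C$, and let $Q\ne0$ be an $\eta$-semistable quotient of $Z$ in $\mathcal W$. By the linear independence in Lemma 2.2, $\eta$ extends to a weight for $A$. Put $\theta=\eta+mr$, which agrees with $\eta$ on $\mathcal W$. For large $m$, the following hold.

- We have $M_U\in\mathcal T_\theta$ and $N_U\in\mathcal F_\theta$. Hence $\mathcal T_r\subseteq\mathcal T_\theta\subseteq\overline{\mathcal T}_r$.
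- The $A$-module $Q$ is $\theta$-semistable. Indeed, $\theta(Q)=0$, and each quotient $Q'$ of $Q$ either has $r(Q')>0$, or lies in $\mathcal W$ and has $\eta(Q')\ge0$.

By (H), $\theta$ is rigid. By (F3), $\mathcal T_\theta\cap\mathcal W$ is functorially finite in $\mathcal W$.

This class equals the torsion class $\mathcal T^C_\eta$ of $\eta$ in $\operatorname{mod}C$. The inclusion $\mathcal T_\theta\cap\mathcal W\subseteq\mathcal T^C_\eta$ is immediate. Conversely, let $Y\in\mathcal T^C_\eta$. The quotient $Y/t_\theta Y$ lies in $\overline{\mathcal T}_r$ and in $\overline{\mathcal F}_\theta\subseteq\overline{\mathcal F}_r$, so it lies in $\mathcal W$. Since $\eta$ is nonpositive on it, it is zero.

Lemma 2.1, applied to $C$, now shows that $\eta$ is rigid. ∎

**Proof of Theorem A.** We use induction on $n$. For $n\le1$, the only torsion classes are $0$ and $\operatorname{mod}A$. Let $n\ge2$, and let $X$ satisfy (H).

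If $X$ is not sincere, choose a nonzero projective $P$ with $\operatorname{Hom}(P,X)=0$. The weight $r=-[P]$ is rigid, lies in $\Gamma$, and has $\mathcal T_r=0$. Lemma 5.2 gives the result.

Now let $X$ be sincere, and let $r_1,\dots,r_s$ generate the extreme rays of $\Gamma$. Since $n\ge2$, each $r_i$ lies on the boundary of $\Gamma$. It therefore vanishes on a nonzero quotient of $X$, and this quotient is $r_i$-semistable. So $r_i$ is rigid by (H). By Lemma 5.2, the classes
$$\mathcal V_i=\mathcal T_{r_i}\vee\mathsf T(X),\qquad 1\le i\le s,$$
are functorially finite. Choose one, $\mathcal V_i$, that is minimal among them.

Suppose $\mathcal V_i\ne\mathsf T(X)$. By (F4) and (F2), there is a nonzero weight $p$ with $\mathsf T(X)\subseteq\mathcal T_p\subsetneq\mathcal V_i$. Then $p\in\Gamma$, so Lemma 5.1 gives $j$ with $\mathcal T_{r_j}\subseteq\mathcal T_p$. Hence $\mathcal V_j\subseteq\mathcal T_p\subsetneq\mathcal V_i$, a contradiction. Thus $\mathsf T(X)=\mathcal V_i$ is functorially finite. ∎

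## 6. Proof of Theorem B

The field is arbitrary until Section 6.4.

### 6.1. Condition (a) implies (b)–(f)

Theorem A gives (a)⇒(b).

Assume (b), and let $X,Y$ be nonzero with $\operatorname{Hom}(X,Y)=0$. By (F2), $\mathsf T(X)=\mathcal T_\theta$ for some $\theta$. Then $Y\in\overline{\mathcal F}_\theta$, so $\theta(X)>0\ge\theta(Y)$. This proves (b)⇒(c).

For the rest of this subsection assume (a), and hence (c). Let $S$ be a semibrick. A nontrivial linear relation among the classes of its members would give two nonzero Hom-orthogonal modules with the same class. So $|S|\le n$, which proves (e).

We next show that the members of $S$ are stable for a common weight. We need a weight that vanishes on $S$ and is positive on the finitely many classes of proper nonzero quotients of its members. If none exists, Gordan's theorem of the alternative gives a relation
$$[Q_1]+\dots+[Q_l]=\sum_{B\in S}b_B[B],\qquad l\ge1,\quad b_B\in\mathbb Z,$$
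where each $Q_i$ is such a quotient. We have $\operatorname{Hom}(Q_i,B)=0$ for every $B\in S$, since there are no nonzero non-injective maps between members of $S$. Put
$$X=\bigoplus_iQ_i\oplus\bigoplus_{b_B<0}B^{-b_B},\qquad Y=\bigoplus_{b_B>0}B^{b_B}.$$
Then $[X]=[Y]\ne0$ and $\operatorname{Hom}(X,Y)=0$, contradicting (c).

So the members of $S$ are $\theta$-stable for some $\theta$. By (a), $\theta\in C^\circ(U)$ for a basic presilting $U$. Complete $U$ to a basic silting $V$ with $\mathcal T_V=\mathcal T_U$. By Lemma 2.2(3), $S=\{B_j:j\in J\}$, where no $V_j$ with $j\in J$ is a summand of $U$.

The complex $U'=\bigoplus_{i\notin J}V_i$ has $U$ as a summand, so $\mathcal T_{U'}=\mathcal T_V$. By the same lemma, the simple objects of $\mathcal W_{U'}$ are exactly the members of $S$. Every wide subcategory is the extension closure of its simple objects, which form a semibrick. This proves (d).

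For (f), let $B,B'$ be bricks with the same class and the same set of classes of submodules. We have just shown that $B$ is stable for some weight. Then $B'$ is stable for the same weight. By (c), $\operatorname{Hom}(B,B')\ne0$, so $B\cong B'$. In a fixed dimension there are finitely many possibilities for these numerical data, which proves (f).

### 6.2. Condition (a) implies (g)

Let $G$ be a possibly infinite-dimensional module such that $\Delta=\operatorname{End}_A(G)$ is a division ring and $\dim_\Delta G<\infty$. We show that $G$ is finite-dimensional.

Let $\mathcal G$ be the torsion class in $\operatorname{mod}A$ generated by the finite-dimensional quotients of $G$. For a quotient $Q$ of $G$ as a $\Delta$-$A$-bimodule, define $\theta_\Delta(Q)$ linearly in $\theta$ by $[P]_\Delta(Q)=\dim_\Delta\operatorname{Hom}_A(P,Q)$. We claim that

$$
\mathcal G\subseteq\overline{\mathcal T}_\theta\iff\theta_\Delta(Q)\ge0\text{ for all quotient bimodules $Q$ of $G$}. \tag{6.1}
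$$

By (a), after scaling we may assume that $\theta=[U]$ with $U=(f\colon P_1\to P_0)$ presilting. The left side then says that $\operatorname{Hom}(G,N_U)=0$. If this holds, $\operatorname{Hom}(f,Q)$ is surjective for every $Q$ by (2.2), so $\theta_\Delta(Q)\ge0$.

Conversely, assume the right side. Let $Q$ be the quotient of $G$ by the intersection of the kernels of all maps $G\to N_U$. This is a quotient bimodule, and it embeds as an $A$-module in a product of copies of $N_U$. Hence $\operatorname{Hom}(M_U,Q)=0$, so the $\Delta$-linear map $\operatorname{Hom}(f,Q)$ is injective. Since $\theta_\Delta(Q)\ge0$, it is bijective. Thus $\operatorname{Hom}(G,N_U)=\operatorname{Hom}(Q,N_U)=0$, which proves (6.1).

Since $\dim_\Delta G<\infty$, there are finitely many distinct inequalities in (6.1). They define a cone generated by finitely many integral weights $\theta_1,\dots,\theta_s$. Put
$$\mathcal V=\bigcap_i\overline{\mathcal T}_{\theta_i}={}^\perp\Bigl(\bigoplus_iN_{\theta_i}\Bigr).$$

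Condition (a) passes to $A^{\mathrm{op}}$ through $U\mapsto\operatorname{Hom}_A(U,A)[1]$. By (b) for $A^{\mathrm{op}}$, the torsion-free class generated by $\bigoplus_iN_{\theta_i}$ is functorially finite. One half of a torsion pair is functorially finite if and only if the other is [Sm], so $\mathcal V$ is functorially finite.

We have $\mathcal G\subseteq\mathcal V\subseteq\overline{\mathcal T}_\theta$ for every $\theta$ in the cone (6.1). By (F2), $\mathcal V$ is therefore contained in every functorially finite torsion class containing $\mathcal G$. Now (F4) gives $\mathcal G=\mathcal V$.

Write $\mathcal G=\mathcal T_V=\overline{\mathcal T}_V$ with $V$ silting. The nonzero linear form $\theta\mapsto\theta_\Delta(G)$ is nonnegative on the open cone $C^\circ(V)$, so it is positive there. By (2.2), $\operatorname{Hom}(M_V,G)\ne0$.

Since $M_V\in\mathcal G$, it has a finite filtration whose factors are finite-dimensional quotients of $G$. One of these factors has a nonzero map to $G$. So $G$ has a nonzero endomorphism with finite-dimensional image. This endomorphism is invertible, and hence $G$ is finite-dimensional.

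### 6.3. Each of (b)–(g) implies (h)

Suppose that (h) fails. Then there are infinitely many $\theta$-stable modules $B_1,B_2,\dots$ with the same class. They form an infinite semibrick, so (c), (e) and (f) fail. Condition (b) fails because it implies (c). Condition (d) fails by (F3), because $\mathcal W_\theta$ has infinitely many simple objects.

It remains to construct a generic brick. Let $G$ be a nonprincipal ultraproduct of the $B_i$. It is finite-dimensional over the corresponding ultrapower of $k$, which acts by $A$-endomorphisms. So $G$ has finite *endolength*, that is, finite length over its endomorphism ring.

For a finite-dimensional module $Z$, the functors $\operatorname{Hom}(Z,-)$ and tensoring with $DZ$ commute with ultraproducts, and $\operatorname{Hom}(-,Z)$ is the $k$-dual of the latter. Hence $\operatorname{Hom}(G,\mathcal F_\theta)=0$, so every finite-dimensional quotient $Z$ of $G$ lies in $\overline{\mathcal T}_\theta$.

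For such a $Z$, every map $Z\to B_i$ factors through $Z/t_\theta Z\in\mathcal W_\theta$. This module has finitely many stable composition factors. Thus $\operatorname{Hom}(Z,B_i)=0$ for all but finitely many $i$, and $\operatorname{Hom}(Z,G)=0$. Therefore $G$ has the following property, which passes to direct summands:

$$\text{no nonzero endomorphism has finite-dimensional image.}\tag{6.2}$$

A module of finite endolength is a direct sum of indecomposable modules of no greater endolength, and each of these has a local endomorphism ring [CB, Section 4]. So among the nonzero modules satisfying (6.2), we can choose an indecomposable $G'$ of minimal endolength. Let $J$ be the radical of $\operatorname{End}(G')$.

By Nakayama's lemma, $JG'$ has smaller endolength than $G'$. It also satisfies (6.2): a nonzero endomorphism of $JG'=\sum_{j\in J}j(G')$ has nonzero composite with some $j\in J$, and this composite is an endomorphism of $G'$. By minimality, $JG'=0$, so $J=0$. Thus $G'$ is a brick, and it is infinite-dimensional by (6.2). So (g) fails.

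### 6.4. Condition (h) implies (a) over an infinite field

The following argument is a variant of the one in [MP2].

Let $\theta=[P_0]-[P_1]$ be an integral weight, and put $H=\operatorname{Hom}(P_1,P_0)$. For a nonzero module $Z$, put $\mu(Z)=\theta(Z)/\dim Z$. Let $\mathcal Z$ be the set of modules $Z$ with $0<\dim Z\le\dim P_0$ that are stable for $\theta-\mu(Z)[A]$. Only finitely many values $\mu(Z)$ occur, so $\mathcal Z$ is finite by (h).

The maps $f\in H$ for which $\operatorname{Hom}(f,Z)$ has its largest possible rank for every $Z\in\mathcal Z$ form a nonempty Zariski-open set. We claim that $\operatorname{coker}f\in\mathcal T_\theta$ for every such $f$.

If not, choose a nonzero quotient $Z$ of $\operatorname{coker}f$ with $\mu(Z)$ minimal, and of minimal dimension among these. Then $\theta(Z)\le0$ and $Z\in\mathcal Z$. The quotient map $\pi\colon P_0\to Z$ lies in the kernel of $\operatorname{Hom}(f,Z)$.

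For every $h\in H$, the map $\pi h$ lies in the image of $\operatorname{Hom}(f,Z)$. Otherwise, in suitable bases, a minor of $\operatorname{Hom}(f+th,Z)$ of size one more than the rank of $\operatorname{Hom}(f,Z)$ would have a nonzero linear term in $t$. Since $k$ is infinite, this would contradict maximality of the rank.

As $P_1$ is projective, every map $P_1\to Z$ has the form $\pi h$. So $\operatorname{Hom}(f,Z)$ is surjective and has nonzero kernel. This gives $\theta(Z)>0$, a contradiction, and the claim follows.

Condition (h) passes to $A^{\mathrm{op}}$ by duality. Apply the claim to $\operatorname{Hom}_A(f,A)$, whose cokernel is $D\ker\nu f$. It shows that $\ker\nu f\in\mathcal F_\theta$ for $f$ in a nonempty open subset of $H$.

For $f$ in both open sets, $\operatorname{Hom}(\operatorname{coker}f,\ker\nu f)=0$. So $f$ is a presilting complex of class $\theta$, and $\theta$ is rigid. This completes the proof of Theorem B. ∎
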